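\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Op}{\mathrm{Op}}

\title[Higher order concentration via a self-bounding function]
{Higher Order Concentration via a Self-Bounding Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bobkov, G\"otze and
Sambale on $d$-th order concentration for functions of independent random
variables. The norms of the differences of all orders below $d$ are merged
into one self-bounding function, to which a first order inequality is applied
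once. No $L^p$-estimates and no iteration are needed, and the constant improves
from $1/(208\,e)$ to $1/14$. The same function serves for differentiable
functions under a logarithmic Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the higher order concentration theorem of Bobkov, G\"otze
and Sambale \cite{B-G-S}. It asserts that $|f|^{2/d}$ is exponentially
integrable when the $d$-th order differences of $f$ are bounded and those of
lower order are controlled in mean square. We show that $|f|^{2/d}$ is
dominated by an explicit function which needs first order concentration only.

The proofs for general $d$ known to us all pass through $L^p$-norms, as does
the work of Adamczak and Wolff \cite{A-W} on smooth functions. In \cite{B-G-S},
the starting point is a moment inequality of Boucheron, Bousquet, Lugosi and
Massart \cite{B-B-L-M}, obtained from the tensorization of $\Phi$-entropies, a
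recursion between consecutive moments and an induction on $p$. This inequality
is applied $d$ times, and the resulting moments are summed in the exponential
series. G\"otze, Sambale and Sinulis \cite{G-S-S} refined the iteration so as
to allow operator norms, and Adamczak, Polaczyk and Strzelecki \cite{A-P-S}
derived the underlying moment bounds from modified logarithmic Sobolev
inequalities. The common scheme is surveyed by Sambale \cite{S}. It also yields
multilevel tail estimates, which we do not discuss.

Closest in spirit to the present note are the second order results of G\"otze
and Sambale \cite{G-S} and of Sambale and Sinulis \cite{S-S}. They avoid
moments for $d=2$ by proving concentration first for the gradient and then for
the function. Here all orders are treated at the same time.

\subsection{Functions of independent random variables}

Suppose that $X=(X_1,\ldots,X_n)$ has independent components, and that
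$\bar X$ is an independent copy of $X$. The operator $T_i$ substitutes
$\bar X_i$ for $X_i$, and $\E_i$ integrates out $X_i$. For a bounded function
$f=f(X)$ and an ordered tuple $I=(i_1,\ldots,i_k)$ of distinct indices, put
$$
\Delta_I f=\prod_{s=1}^k (Id-T_{i_s})f,\qquad
\h_I f=2^{-k}\,\lVert \Delta_I f\rVert_{I,\infty},
$$
where $\lVert\cdot\rVert_{I,\infty}$ is the $L^\infty$-norm in the variables
$X_j,\bar X_j$, $j\in I$, the others being fixed. The numbers $\h_I f$ form a
hypermatrix $\h^{(k)}f$, with zeros at tuples having a repeated index. We write
$$
W_k=|\h^{(k)}f|_\HS=\Big(\sum_{|I|=k}(\h_I f)^2\Big)^{1/2}
$$
for its Hilbert--Schmidt norm, and $\lVert\h^{(k)}f\rVert_{\HS,p}$ for the
$L^p$-norm of $W_k$. The empty tuple gives $W_0=|f|$.

The following is Theorem 1.1 of \cite{B-G-S}, where the constant is
$1/(208\,e)$ in place of $1/14$.

\begin{theorem}\label{main}
Let $1\le d\le n$, and let $f=f(X)$ be bounded with $\E f=0$. If
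\begin{equation}\label{cond}
\lVert\h^{(k)}f\rVert_{\HS,2}\le 1\quad (k=1,\ldots,d-1)
\qquad\text{and}\qquad
\lVert\h^{(d)}f\rVert_{\HS,\infty}\le 1,
\end{equation}
then
$$
\E\exp\Big(\frac1{14}\,|f|^{2/d}\Big)\le 2.
$$
\end{theorem}

The proof rests on the function
\begin{equation}\label{V}
V=\max_{0\le k\le d-1} W_k^{2/(d-k)},
\end{equation}
which dominates $|f|^{2/d}$. The differences of $W_k$ are controlled by
$W_{k+1}$. The exponents in \eqref{V} are chosen so that, wherever the $k$-th
term is the largest, $W_{k+1}/W_k\le V^{-1/2}$. As a result, the squared
downward differences of $V$ sum to at most $16\,V$, whatever the value of $d$.
Such functions are called \emph{weakly self-bounding}, and their exponential
moments are bounded in terms of their mean by an inequality of Maurer
\cite{Mau}.

Maxima of roots of derivatives are familiar in analysis as control functions in
the Fefferman--Phong decomposition, cf.\ \cite{F-P}, \cite{Mac}. A
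self-bounding auxiliary function also underlies the proof of Talagrand's convex
distance inequality by Boucheron, Lugosi and Massart \cite{B-L-M1}. What we add
is the observation that \eqref{V} is self-bounding, which we have not seen in
the literature. The two lemmas we use are known, and we prove both in full.

\subsection{Differentiable functions}

Let $\mu$ be a probability measure on an open set $G\subset\mathbb{R}^n$
satisfying the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\int g^2\log\frac{g^2}{\int g^2\,d\mu}\,d\mu\le 2\sigma^2\int|\nabla g|^2\,d\mu .
\end{equation}
As in the proofs of \cite{B-G-S}, this is understood for bounded locally
Lipschitz $g$, with $|\nabla g|(x)=\limsup_{y\to x}|g(y)-g(x)|/|y-x|$. Denote
by $|f^{(k)}|_\Op$ the norm of the $k$-th derivative of $f$ as a multilinear
form, and by $\lVert f^{(k)}\rVert_{\Op,p}$ its $L^p(\mu)$-norm. The same
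argument gives Theorem 1.9 of \cite{B-G-S}, with $1/8$ in place of $1/(8e)$.

\begin{theorem}\label{smooth}
Let $f\in\mathcal{C}^d(G)$ with $\int f\,d\mu=0$. If
$\lVert f^{(k)}\rVert_{\Op,2}\le\sigma^{d-k}$ for $k=1,\ldots,d-1$ and
$\lVert f^{(d)}\rVert_{\Op,\infty}\le1$, then
$$
\int\exp\Big(\frac{1}{8\sigma^2}\,|f|^{2/d}\Big)\,d\mu\le2.
$$
\end{theorem}

\subsection{Outline}

Section 2 contains the whole proof of Theorem \ref{main}, followed by a remark
on operator norms. Theorem \ref{smooth} is proved in Section 3.

\section{Functions of independent random variables: Proofs}

Relations between random variables are meant almost surely. The first lemma is
the triangle inequality, in a form close to \cite[Lemma 2.2]{B-G-S}.

\begin{lemma}\label{triangle}
For $0\le k<n$, there are functions $W_{k,1},\ldots,W_{k,n}\ge0$ of $X$ such
that
$$
W_k-T_iW_k\le 2\,W_{k,i},\qquad \sum_{i=1}^n W_{k,i}^2\le W_{k+1}^2 .
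$$
\end{lemma}

\begin{proof}
Let $|I|=k$. If $i\in I$, then $\h_If$ does not depend on $X_i$. If
$i\notin I$, the triangle inequality for $\lVert\cdot\rVert_{I,\infty}$ and
Fubini's theorem give
\begin{equation}\label{entry}
|\h_If-T_i\h_If|\le 2^{-k}\,\lVert(Id-T_i)\Delta_If\rVert_{I,\infty}
\le 2\,\h_{(i,I)}f .
\end{equation}
By the Euclidean triangle inequality, we may therefore take
$W_{k,i}^2=\sum_{I\not\ni i}(\h_{(i,I)}f)^2$. These quantities add up to
$W_{k+1}^2$.
\end{proof}

The second lemma is the first order inequality of Maurer \cite{Mau}, see also
\cite[Theorem 6.19]{B-L-M2}. Its proof is the entropy method of Ledoux \cite{L}
and Massart \cite{Mas}.

\begin{lemma}\label{selfbounding}
Let $V=V(X)\ge0$ be bounded, and let $b>0$. Assume that there are functions
$a_1,\ldots,a_n\ge0$ of $X$ with
$$
V-T_iV\le a_i,\qquad \sum_{i=1}^n a_i^2\le 2b\,V .
$$
Then
\begin{equation}\label{laplace}
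\log\E\, e^{\lambda V}\le\frac{\lambda}{1-b\lambda}\,\E V,
\qquad 0<\lambda<1/b.
\end{equation}
\end{lemma}

\begin{proof}
Let $V_i$ be the essential infimum of $V$ with respect to $X_i$, and put
$s_i=\lambda(V-V_i)$, so that $0\le s_i\le\lambda a_i$. Set
$$
Z=e^{\lambda V},\qquad
R_i=\frac{\E_1\cdots\E_{i-1}Z}{\E_1\cdots\E_iZ}.
$$
Then $R_1\cdots R_n=Z/\E Z$ and $\E_iR_i=1$. Since
$Ze^{-s_i}=e^{\lambda V_i}$ does not depend on $X_i$, we have
$\E\,[ZR_ie^{-s_i}]=\E\,[Ze^{-s_i}]$. Hence $\log y\le y-1$, applied to
$y=R_ie^{-s_i}$, yields
$$
\E\,[Z\log R_i]\le\E\,[Z(s_i+e^{-s_i}-1)]\le\frac12\,\E\,[Zs_i^2]
\le\frac{\lambda^2}{2}\,\E\,[Za_i^2].
$$
Summing over $i$, we obtain
\begin{equation}\label{entropy}
\E\,[Z\log(Z/\E Z)]\le b\lambda^2\,\E\,[VZ].
\end{equation}
For $\psi(\lambda)=\log\E\,e^{\lambda V}$, this reads
$\lambda\psi'-\psi\le b\lambda^2\psi'$. Equivalently,
$(\lambda^{-1}-b)\,\psi(\lambda)$ is non-increasing. Its limit at $0$ is
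$\E V$, which proves \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $V$ by \eqref{V}. It is bounded, and
\begin{equation}\label{dominate}
W_j^2\le V^{d-j},\qquad j=0,\ldots,d,
\end{equation}
the case $j=d$ being the assumption $W_d\le1$.

We first check that Lemma \ref{selfbounding} applies with $b=8$. Where $V=0$,
take $a_i=0$. Elsewhere, let $k$ be the least index attaining the maximum in
\eqref{V} at $X$, and put $m=d-k\ge1$, so that $W_k^2=V^m$. Keep this $k$
fixed and set $t=T_iW_k/W_k$. Then
$$
T_iV\ge(T_iW_k)^{2/m}=Vt^{2/m}\ge V\min(t,1)^2\ge V\big(1-2(1-t)_+\big).
$$
By Lemma \ref{triangle}, it follows that $V-T_iV\le a_i:=4V\,W_{k,i}/W_k$.
Moreover, by \eqref{dominate},
$$
\sum_{i=1}^n a_i^2\le16\,V^2\,\frac{W_{k+1}^2}{W_k^2}
\le16\,V^2\,\frac{V^{m-1}}{V^m}=16\,V .
$$

Next we bound $\E V$. By \eqref{cond}, $\E W_j^2\le1$ for $1\le j\le d$. For
$j=0$ the same bound follows from the Efron--Stein argument \cite{E-S}: the
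terms of $f=\sum_i\E_1\cdots\E_{i-1}(f-\E_if)$ are orthogonal, and as a
function of $X_i$, $f$ ranges in an interval of length $2\h_if$, whence
$$
\E f^2\le\sum_{i=1}^n\E\,(f-\E_if)^2\le\sum_{i=1}^n\E\,(\h_if)^2=\E W_1^2\le1 .
$$
Wherever $V>2$, we have $V=V^{1-m}W_{d-m}^2\le2^{1-m}W_{d-m}^2$ with $m$ as
above. Therefore
\begin{equation}\label{mean}
\E V\le2+\sum_{m=1}^d2^{1-m}\,\E W_{d-m}^2\le4 .
\end{equation}

Finally, since $|f|^{2/d}\le V$, \eqref{laplace} with $b=8$ and $\lambda=1/14$
gives
$$
\E\exp\Big(\frac1{14}\,|f|^{2/d}\Big)\le\exp\Big(\frac{\E V}{6}\Big)
\le e^{2/3}<2 .
$$
\end{proof}

\begin{remark}
It was shown in \cite{G-S-S} that operator norms may replace Hilbert--Schmidt
norms in results of this type. Theorem \ref{main} admits this change with the
same constant. Indeed, let $W_k=|\h^{(k)}f|_\Op$ for $k\ge1$, which leaves
$W_1$ unchanged. Only Lemma \ref{triangle} has to be checked again. Choose unit
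vectors $v^1,\ldots,v^k$ with non-negative entries, measurably in $X$, at which
this norm is attained. By \eqref{entry}, $W_k-T_iW_k\le2W_{k,i}$ with
$$
W_{k,i}=\sum_{I\not\ni i}v^1_{i_1}\cdots v^k_{i_k}\,\h_{(i,I)}f .
$$
The vector $(W_{k,i})_{i\le n}$ is the contraction of $\h^{(k+1)}f$ with $k$
unit vectors, so its length is at most $W_{k+1}$.
\end{remark}

\section{Differentiable functions: Proofs}

\begin{proof}[Proof of Theorem \ref{smooth}]
Passing to $\sigma^{-d}f(\sigma x)$ and to the image of $\mu$ under
$x\mapsto x/\sigma$, we may assume $\sigma=1$. Put $W_0=|f|$ and
$W_k=|f^{(k)}|_\Op$. For $k<d$, the triangle inequality and
$$
f^{(k)}(x+h)-f^{(k)}(x)=f^{(k+1)}(x)[h,\,\cdot\,]+o(|h|)
$$
show that $W_k$ is locally Lipschitz with $|\nabla W_k|\le W_{k+1}$
(cf.\ \cite[Lemma 4.1]{B-G-S}). Hence
$$
V=\max\Big\{2,\ \max_{0\le k\le d-1}W_k^{2/(d-k)}\Big\}
$$
is locally Lipschitz, and \eqref{dominate} holds $\mu$-almost everywhere. The
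modulus of the gradient of a finite maximum is at most the largest such modulus
among the terms attaining it. If $W_k^{2/m}=V$ with $m=d-k$, then
$$
|\nabla W_k^{2/m}|\le\frac2m\,V\,\frac{W_{k+1}}{W_k}\le2\sqrt V .
$$
Thus $|\nabla V|^2\le4V$ $\mu$-almost everywhere, and likewise for
$V_N=\min(V,N)$, $N\ge2$.

We conclude with the usual argument for squares of Lipschitz functions,
cf.\ \cite{A-M-S}. Taking $g=e^{\lambda V_N/2}$ in \eqref{LSI} gives
\eqref{entropy}, and hence \eqref{laplace}, for $V_N$ with $b=2$. The
Poincar\'e inequality implied by \eqref{LSI}, applied to truncations of $f$,
gives $\int W_0^2\,d\mu\le\int W_1^2\,d\mu\le1$. So $\int V\,d\mu\le4$ as in
\eqref{mean}. With $\lambda=1/8$ we obtain
$\int e^{V_N/8}\,d\mu\le e^{2/3}<2$. It remains to let $N\to\infty$ and to
use $|f|^{2/d}\le V$.
\end{proof}

\end{document}
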